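\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bw}{\bigwedge}
\newcommand{\bv}{\bigvee}

\title{Odd cycles and posets embeddable into distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $3\leq m,n\leq\omega$, consider the posets that embed into a distributive lattice with their existing meets of fewer than $m$ elements and joins of fewer than $n$ elements preserved. Egrot proved that this class is not finitely axiomatizable. We give a short proof based on the fact that odd cycles are not bipartite. The same construction shows that the theorem remains true when only finite posets are considered.
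\end{abstract}

\section{Introduction}
Fix cardinals $3\leq m,n\leq\omega$. A poset is \emph{$(m,n)$-representable} if it embeds into a powerset lattice, or equivalently into some distributive lattice, so that existing meets of fewer than $m$ elements and existing joins of fewer than $n$ elements are preserved. These posets form an elementary class \cite[Theorem 4.5]{Egr16}, and recursive axioms for it are given in \cite{Egr19}. That finitely many axioms do not suffice was first known when $m$ or $n$ is $\omega$ (see \cite{Egr16}, and \cite{Kea97} for semilattices), and was proved for all $m$ and $n$ by Egrot \cite{Egr18}.

Egrot's proof uses posets built recursively by taking pairs, pairs of pairs, and so on. It determines which elements of these posets can be separated by suitable filters, transfers those filters to an ultraproduct, and constructs one more filter inside the ultraproduct with the help of maps between successive posets.

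In this note we replace all of these steps with a reduction to bipartiteness. To a $2$-regular graph $G$ we attach a poset $P(G)$ with three layers. A representation of $P(G)$ immediately gives a $2$-colouring of $G$, and a $2$-colouring gives a representation that can be written out in a small table. The theorem follows because an ultraproduct of longer and longer odd cycles is bipartite. No filters or recursive constructions are needed, and the poset for a cycle of length $l$ has only $3l+2$ elements. Comparing odd cycles with even ones then excludes a finite axiomatization over the finite posets, a possibility left open at the end of \cite{Egr18}.

Several ingredients have precedents. From \cite{Egr18} we keep the plan of finding non-representable posets with a representable ultraproduct, and the device of using twin elements to destroy unwanted joins. A seven-element example in \cite[Section 2]{Egr16} already obstructs representability by placing one element below a join and another above some meets. Van Alten \cite{VanA16} encoded Boolean constraints in posets when he reduced 3SAT to $(\omega,\omega)$-representability. The use of long cycles to show that bipartiteness is not finitely axiomatizable is folklore; for finite graphs see, for example, \cite{Cze22}. Our contribution is the poset $P(G)$ and its representation.

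Section \ref{S:reps} fixes terminology, and Section \ref{S:result} contains the construction and the proofs.

\section{Representable posets}\label{S:reps}
We work in ZFC. Graphs are non-empty, simple and possibly infinite, and an edge is a two-element set of vertices. A graph is \emph{$2$-regular} if each vertex lies on exactly two edges, and \emph{bipartite} if some set of vertices contains exactly one end of each edge. For $l\geq 3$ we write $C_l$ for the cycle with vertices $0,\ldots,l-1$.

\begin{definition}\label{D:rep}
An \emph{$(m,n)$-representation} of a poset $P$ is an order embedding $h:P\to\wp(X)$, for some set $X$, such that, for $S\subseteq P$:
\begin{enumerate}
\item $h(\bw S)=\bigcap h[S]$ if $\bw S$ exists and $|S|<m$;
\item $h(\bv S)=\bigcup h[S]$ if $\bv S$ exists and $|S|<n$.
\end{enumerate}
We call $h$ a \emph{complete representation} if both equations hold with no restriction on $|S|$.
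\end{definition}

For $3\leq m,n\leq\omega$ we clearly have
\[
\text{completely representable}\implies (m,n)\text{-representable}\implies (3,3)\text{-representable}.
\]
Allowing any distributive lattice in place of $\wp(X)$ gives the same classes of $(m,n)$-representable posets, since every distributive lattice is isomorphic to a lattice of sets \cite[Chapter 10]{DavPri02}. The definition in \cite{Egr18} asks only that $h$ be injective, rather than an order embedding. Our proof covers that version too, as Proposition \ref{P:odd} uses only injectivity.

From model theory we need just the following result (see \cite[Theorem 4.1.9]{ChaKei90}). Given an ultrafilter $U$ over $\omega$, `almost all $k$' means all $k$ in some member of $U$, and $[x]$ is the class of a sequence $x=(x_k)$ in an ultraproduct.

\begin{theorem}[\L o\'s]
A first-order sentence holds in $\prod_U M_k$ if and only if it holds in $M_k$ for almost all $k$.
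\end{theorem}

\section{Non-finite axiomatizability}\label{S:result}
Let $G=(V,E)$ be a $2$-regular graph. The poset $P(G)$ has three disjoint layers,
\[
E^-=\{e^-:e\in E\},\qquad V\cup\{p,q\},\qquad E^+=\{e^+:e\in E\},
\]
where $p$ and $q$ are two new elements. Its strict inequalities are exactly the following (see Figure \ref{F:P}):
\begin{enumerate}
\item $e^-<v<e^+$ whenever $v\in e\in E$;
\item $e^-<p<f^+$, \ $e^-<q<f^+$ and $e^-<f^+$, for all $e,f\in E$.
\end{enumerate}
This is a partial order, because each strict inequality goes from a lower layer to a higher one, and all of $E^-$ lies below all of $E^+$. It is self-dual, by exchanging each $e^-$ with $e^+$. For an edge $e=\{u,v\}$, the only common lower bound of $u$ and $v$ is $e^-$, and the only common upper bound is $e^+$. So
\[
u\wedge v=e^-\qquad\text{and}\qquad u\vee v=e^+.
\]
These are essentially the only meets and joins.

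\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\node (p) at (-3.4,0) {$p$};
\node (u) at (-1.6,0) {$u$};
\node (v) at (0,0) {$v$};
\node (w) at (1.6,0) {$w$};
\node (q) at (3.4,0) {$q$};
\node (et) at (-0.8,1.5) {$e^+$};
\node (ft) at (0.8,1.5) {$f^+$};
\node (eb) at (-0.8,-1.5) {$e^-$};
\node (fb) at (0.8,-1.5) {$f^-$};
\foreach \a/\b in {u/et,v/et,v/ft,w/ft,u/eb,v/eb,v/fb,w/fb}
  \draw[thick] (\a)--(\b);
\foreach \b in {et,ft,eb,fb}
  {\draw[gray] (p)--(\b); \draw[gray] (q)--(\b);}
\end{tikzpicture}
\caption{The part of $P(G)$ given by two edges $e=\{u,v\}$ and $f=\{v,w\}$.}
\label{F:P}
\end{figure}

\begin{lemma}\label{L:meets}
Let $S\subseteq P(G)$ and $z\notin S$. If $z=\bw S$, then $z=e^-$ for some edge $e\subseteq S$. Dually, if $z=\bv S$, then $z=e^+$ for some edge $e\subseteq S$.
\end{lemma}
\begin{proof}
Let $z=\bw S$. As $P(G)$ has no greatest element, $S$ is non-empty, so $z\notin E^+$. If $z$ were in the middle layer we would have $S\subseteq E^+$, and hence $p,q\leq z$, which is impossible. So $z=e^-$ for some edge $e=\{u,v\}$, and $S\subseteq\{u,v,p,q\}\cup E^+$. Let $f$ be the other edge at $u$. If $v\notin S$, then $f^-$ is a lower bound of $S$, although $f^-\not\leq e^-$. Thus $v\in S$, and likewise $u\in S$.
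\end{proof}

\begin{proposition}\label{P:odd}
If $P(G)$ is $(3,3)$-representable, then $G$ is bipartite.
\end{proposition}
\begin{proof}
Let $h$ be a $(3,3)$-representation. It is monotone, as it preserves binary meets. Since $h(p)\neq h(q)$, we may assume by symmetry that there is a point $t\in h(p)\setminus h(q)$. For each edge $e=\{u,v\}$ we have
\[
h(p)\subseteq h(e^+)=h(u)\cup h(v)\qquad\text{and}\qquad h(u)\cap h(v)=h(e^-)\subseteq h(q).
\]
So $\{v\in V:t\in h(v)\}$ contains exactly one end of each edge.
\end{proof}

\begin{proposition}\label{P:even}
If $G$ is bipartite, then $P(G)$ is completely representable.
\end{proposition}
\begin{proof}
Let $A\subseteq V$ contain exactly one end of each edge. The table below defines a map $h=(h_1,h_2,h_3)$ from $P(G)$ to $\wp(V)\times\wp(V)\times\wp(\{p,q\})$, which we identify with the powerset of a disjoint union.
\[
\begin{array}{c|ccc}
x & h_1(x) & h_2(x) & h_3(x)\\ \hline
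e^+ & e & V & \{p,q\}\\
v\in A & \{v\} & V\setminus\{v\} & \{p,q\}\\
v\in V\setminus A & \{v\} & V\setminus\{v\} & \emptyset\\
p & \emptyset & V & \{p\}\\
q & \emptyset & V & \{q\}\\
e^- & \emptyset & V\setminus e & \emptyset
\end{array}
\]
By the choice of $A$, every edge $e=\{u,v\}$ satisfies
\begin{equation}\label{E:edge}
h(e^-)=h(u)\cap h(v)\qquad\text{and}\qquad h(e^+)=h(u)\cup h(v).
\end{equation}
Also, $h(p)$ and $h(q)$ lie between $h(e^-)$ and $h(f^+)$ for all edges $e$ and $f$. So $h$ is monotone. Conversely, $h(x)\subseteq h(y)$ implies $x\leq y$:
\begin{itemize}
\item If $x=e^+$, then $e\subseteq h_1(y)$, so $y=x$.
\item If $x\in V$, then $x\in h_1(y)$, so $y=x$ or $y=e^+$ with $x\in e$.
\item If $x\in\{p,q\}$, then $h_2(y)=V$ and $x\in h_3(y)$, so $y=x$ or $y\in E^+$.
\item If $x=e^-$, then $V\setminus e\subseteq h_2(y)$, so $y$ is neither a vertex outside $e$ nor an element $f^-$ with $f\neq e$. All remaining elements are above or equal to $x$.
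\end{itemize}
Finally, let $z=\bw S$. Then $h(z)\subseteq\bigcap h[S]$ by monotonicity. The reverse inclusion is trivial if $z\in S$, and otherwise follows from Lemma \ref{L:meets} and \eqref{E:edge}. The argument for joins is dual.
\end{proof}

From now on $U$ is a fixed non-principal ultrafilter over $\omega$.

\begin{lemma}\label{L:ultra}
If $G_k=(V_k,E_k)$ is a $2$-regular graph for each $k\in\omega$, then $\prod_U G_k$ is $2$-regular and $\prod_U P(G_k)\cong P(\prod_U G_k)$.
\end{lemma}
\begin{proof}
Being $2$-regular is a first-order property. The edges of $\prod_U G_k$ can be identified with the elements $[e]$ of $\prod_U E_k$, where $[v]\in[e]$ if and only if $v_k\in e_k$ for almost all $k$. Each $P(G_k)$ is divided into the five parts $E_k^-$, $V_k$, $\{p\}$, $\{q\}$ and $E_k^+$, so any sequence in $\prod_k P(G_k)$ stays in the same part for almost all $k$. The elements of $\prod_U P(G_k)$ are therefore just the $[e]^-$, $[v]$, $p$, $q$ and $[e]^+$. The orders agree because rules 1 and 2 refer only to these parts and to the relation $v\in e$.
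\end{proof}

\begin{theorem}\label{T:main}
If $3\leq m,n\leq\omega$, then no finite set of first-order sentences axiomatizes the $(m,n)$-representable posets.
\end{theorem}
\begin{proof}
Suppose there is such a set, and let $\phi$ be its conjunction. By Proposition \ref{P:odd}, $\phi$ fails in $P(C_{2k+3})$ for all $k$. By \L o\'s' theorem and Lemma \ref{L:ultra}, it also fails in $P(G)$, where $G=\prod_U C_{2k+3}$. For each $l\geq 3$, at most one of the factors contains a cycle of length $l$, so $G$ has no cycles, again by \L o\'s' theorem. Hence $G$ is bipartite, and $P(G)\models\phi$ by Proposition \ref{P:even}. This is a contradiction.
\end{proof}

This completes the proof of Egrot's theorem. Bringing in the even cycles gives the stronger statement for finite posets.

\begin{theorem}\label{T:finite}
Any first-order sentence true in all finite completely representable posets is true in some finite poset that is not $(3,3)$-representable. In particular, for $3\leq m,n\leq\omega$, the property of being $(m,n)$-representable is not finitely axiomatizable over the finite posets.
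\end{theorem}
\begin{proof}
Let $G=\prod_U C_{2k+3}$ and $H=\prod_U C_{2k+4}$. As above, both graphs are $2$-regular and have no cycles, so they are disjoint unions of two-way infinite paths. Each has exactly $2^{\aleph_0}$ vertices, since any two of the sequences $(\lfloor rk\rfloor)_{k\in\omega}$, for real $r\in[0,1]$, differ at all large $k$. So each has $2^{\aleph_0}$ components, and $G\cong H$. By Lemma \ref{L:ultra},
\[
\textstyle\prod_U P(C_{2k+3})\cong\prod_U P(C_{2k+4}).
\]
A sentence true in all finite completely representable posets holds in every $P(C_{2k+4})$, by Proposition \ref{P:even}. By \L o\'s' theorem it then holds in $P(C_{2k+3})$ for almost all $k$, and none of these posets is $(3,3)$-representable, by Proposition \ref{P:odd}.
\end{proof}

The closing remarks of \cite{Egr18} also raise the possibility of an infinite axiomatization using only finitely many variables. Theorem \ref{T:finite} does not decide that question.

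\end{document}
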